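\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bbR}{{\mathbb R}}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Hybrid Perturbations: Wave Operators via Convexity]{Hybrid Normed Ideal Perturbations: \\ Wave Operators via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Voiculescu's theorem on weak wave operators for hybrid normed ideal perturbations, based on Mazur's theorem. The proof also shows that the wave operator is a strong limit and does not depend on the sequence of unitaries defining it. We deduce the invariance of Lebesgue absolutely continuous parts of commuting $n$-tuples without using singular integrals or a Weyl--von~Neumann type theorem.
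\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In \cite{6} Voiculescu considered two representations $\rho_1,\rho_2$ of a $C^*$-algebra which differ, on each of finitely many generating subalgebras, by operators in a normed ideal other than the trace class. Let $u_m$ be central unitaries tending weakly to zero in both representations. His main result, Theorem~2.1 of \cite{6}, is that a weak limit of $\rho_2(u_m^*)\rho_1(u_m)$ gives an injective intertwiner with dense range between the absolutely continuous parts of $\rho_1$ and $\rho_2$. The proof is by contradiction. It chooses a subsequence recursively, extracts a second one along which certain commutators are asymptotically orthogonal, and compares their averages with direct sums, to which a lemma of Kuroda applies.

Here all these steps are replaced by one observation. If a separable normed ideal is not the trace class, its dual consists of compact operators, and so the commutators in question already tend to zero in the weak Banach space topology of the ideal. By Mazur's theorem this is as good as convergence in norm. It follows directly that $\rho_2(u_m^*)\rho_1(u_m)$ is strongly Cauchy on the absolutely continuous subspace. The limit is then isometric there, so its kernel needs no separate study.

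The operators to which we apply this observation, and the formula for their commutators, come from \cite{6}, which extends Theorem~1.4 of \cite{4}. The smooth cut-off we use to reach finite rank operators is taken from section~6 of \cite{5}. Passing from weakly small to norm small commutators by convexity is familiar from the construction of quasicentral approximate units \cite{1}. Strong convergence and uniqueness also have antecedents in the case of a single ideal. They were obtained in \cite{4} under a condition which holds for $\cC_p^-$ when $p>2$. For commuting hermitian tuples, Xia \cite{8} extended the uniqueness result to all ideals other than the trace class (we rely on the abstract of \cite{8} and have not compared the methods). Our results include bounded commuting pairs and the ideal $\cC_2^-$, a case listed as open in \cite{7} and \cite{2}, but in view of \cite{8} we claim no priority for it.

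Section~\ref{sec2} proves the theorem on wave operators, starting from the definitions. Section~\ref{sec3} does the same for the application to commuting $n$-tuples, Theorem~3.1 of \cite{6}. The notation is that of \cite{5} and \cite{6}, but none of the results of these papers is assumed.

\section{Strong existence of generalized wave operators}
\label{sec2}

Let $\cH$ be a separable infinite-dimensional Hilbert space, $\cL$ the bounded operators on $\cH$ and $\cR_1^+$ the finite rank positive contractions. For a norming function $\Phi$, the ideal $\cG_{\Phi}^{(0)}$ is the closure of the finite rank operators in the symmetric norm $|\ |_{\Phi}$. The trace class is $(\cC_1,|\ |_1)$. The symbols $\slim$ and $\wlim$ refer to the operator topologies, whereas {\em weakly null in} $\cG_{\Phi}^{(0)}$ refers to the weak topology of this Banach space.

Let $\tau$ be a finite tuple in $\cL$ and $\psi$ a tuple of norming functions of the same length, and put $|[X,\tau]|_{\psi} = \max_h |[X,\tau(h)]|_{\psi(h)}$. Denote by $\cP_{\psi}(\tau)$ the set of projections $P$ for which there are $R_k \in \cR_1^+$ with
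\begin{equation}
\label{sing}
\slim_{k \to \infty} R_k = P, \qquad \lim_{k \to \infty} |[R_k,\tau]|_{\psi} = 0.
\end{equation}
Such projections commute with $\tau$, and hence so does the $\psi$-absolutely continuous projection
\[
E_{\psi}(\tau) = I - \bigvee_{P \in \cP_{\psi}(\tau)} P.
\]
This is the sequential form of Definition~6.1 of \cite{5}, which asks that $[P,\tau] = 0$ and $k_{\psi}(\tau \mid P\cH) = 0$. Indeed, the latter condition means that for each finite rank projection $Q \le P$ there are $R \in \cR_1^+$ with $Q \le R \le P$ and $|[R,\tau]|_{\psi}$ arbitrarily small. This gives \eqref{sing} on letting $Q \uparrow P$. Conversely, given \eqref{sing}, take $R = Q + (P-Q)R_k(P-Q)$, whose distance from $PR_kP$ in trace norm tends to zero.

Now let $\cA$ be a unital $C^*$-algebra with center $Z(\cA)$, let $\cB_1,\dots,\cB_n$ be unital $*$-subalgebras which together generate a dense subalgebra, and let $\varphi$ be an $n$-tuple of norming functions. (The countability assumptions on the algebras made in \cite{6} will not be needed.) For a finite tuple $\beta$ in the disjoint union of the $\cB_j$, put $\varphi_{\beta}(h) = \varphi(j)$ when $\beta(h)$ is taken from $\cB_j$. For a unital $*$-representation $\rho$ of $\cA$ on $\cH$ define, as in \cite{6},
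\[
E(\rho,\beta) = E_{\varphi_{\beta}}(\rho(\beta)), \qquad E_{\varphi}(\rho) = \bigvee_{\beta} E(\rho,\beta),
\]
and let $\cH_{\varphi}(\rho)$ and $\cH_{\varphi}^0(\rho)$ be the range and the kernel of $E_{\varphi}(\rho)$. Since $E(\rho,\beta)$ commutes with $\rho(\beta)$ and increases when $\beta$ is enlarged, $E_{\varphi}(\rho)$ commutes with $\rho(\cA)$.

We begin with a variant of Proposition~6.1 of \cite{5} in which the commutators need only converge weakly.

\bigskip
\noindent
{\bf 2.1. Proposition.} {\em Let $A_m$ be compact operators, $0 \le A_m \le CI$, such that for each $h$ the commutators $[A_m,\tau(h)]$ form a weakly null sequence in $\cG_{\psi(h)}^{(0)}$. Then $\slim_{m \to \infty} A_mE_{\psi}(\tau) = 0$.}

\bigskip
\noindent
{\bf {\em Proof.}} We have $\|A_m\xi\|^2 \le C\langle A_m\xi,\xi\rangle$. So, passing to subsequences, we may assume that $A = \wlim A_m$ exists and must show that $AE_{\psi}(\tau) = 0$.

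Consider the locally convex space $\cL \times \prod_h \cG_{\psi(h)}^{(0)}$, where $\cL$ has the strong operator topology. In its weak topology $(A_m,[A_m,\tau])$ converges to $(A,0)$. By Mazur's theorem, and since the strong topology is metrizable on bounded sets, there are convex combinations $B_k$ of the $A_m$ with
\[
\slim_{k \to \infty} B_k = A, \qquad \lim_{k \to \infty} |[B_k,\tau]|_{\psi} = 0.
\]
In particular $A$ commutes with $\tau$, and so does its spectral projection $P$ for $[\varepsilon,C]$, where $0 < \varepsilon < C$.

Choose a smooth function $0 \le f \le 1$ with compact support in $(0,\infty)$ and equal to $1$ on $[\varepsilon,C]$, and write $f(x) = \int g(t)e^{itx}dt$ with $g$ a Schwartz function. The identity $[e^{itB},T] = i\int_0^t e^{isB}[B,T]e^{i(t-s)B}ds$ gives
\[
|[f(B_k),\tau]|_{\psi} \le |[B_k,\tau]|_{\psi} \int |tg(t)|\,dt \longrightarrow 0.
\]
Since $B_k$ is compact, $R_k = Pf(B_k)P$ is in $\cR_1^+$, and $\slim R_k = Pf(A)P = P$. Thus \eqref{sing} holds, so $PE_{\psi}(\tau) = 0$ and $\|AE_{\psi}(\tau)\| \le \varepsilon$. Let $\varepsilon \to 0$.\qed

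\bigskip
The next lemma is the only place where the trace class has to be excluded.

\bigskip
\noindent
{\bf 2.1. Lemma.} {\em Assume $\cG_{\Phi}^{(0)} \ne \cC_1$ and let $D \in \cG_{\Phi}^{(0)}$. If $S_m,S'_m$ are contractions and either $\wlim S_m = 0$ or $\wlim S'_m = 0$, then $S_mDS'_m$ is weakly null in $\cG_{\Phi}^{(0)}$.}

\bigskip
\noindent
{\bf {\em Proof.}} A continuous linear functional $\ell$ on $\cG_{\Phi}^{(0)}$ is given on finite rank operators by $\ell(X) = \Tr YX$ for some $Y \in \cL$. We recall why $Y$ is compact. Otherwise $G'YG = I$ for some $G,G' \in \cL$. Then all finite rank $X$ would satisfy
\[
|X|_{\Phi} \le |X|_1 = \ell(G(X^*X)^{1/2}G') \le \|\ell\|\,\|G\|\,\|G'\|\,|X|_{\Phi},
\]
which would give $\cG_{\Phi}^{(0)} = \cC_1$.

By density and linearity we may assume $D = \langle \cdot,\eta\rangle\xi$. Then
\[
\ell(S_mDS'_m) = \langle YS_m\xi,(S'_m)^*\eta\rangle.
\]
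This tends to zero, since $Y$ is compact and one of the bounded sequences $S_m\xi$, $(S'_m)^*\eta$ tends weakly to zero.\qed

\bigskip
From now on $\rho_1,\rho_2$ are unital $*$-representations of $\cA$ on $\cH$ such that
\begin{equation}
\label{hyp}
\rho_1(b) - \rho_2(b) \in \cG_{\varphi(j)}^{(0)} \ne \cC_1 \qquad (b \in \cB_j,\ 1 \le j \le n).
\end{equation}
In \cite{6} the condition on the ideals is written $\varphi(j) \ne \Phi_1$ and is used in the form given here. The elements $a$ for which $\rho_1(a) - \rho_2(a)$ is compact form a closed subalgebra, which by \eqref{hyp} is all of $\cA$.

\bigskip
\noindent
{\bf 2.2. Proposition.} {\em Assume \eqref{hyp}. Let $E \le E_{\varphi}(\rho_1)$ be a projection commuting with $\rho_1(\cA)$ and let $u_m \in Z(\cA)$ be unitaries with $\wlim \rho_1(u_m)E = 0$. Then
\[
W = \slim_{m \to \infty} \rho_2(u_m^*)\rho_1(u_m)E
\]
exists and is the same for all such sequences. Moreover $W^*W = E$ and $W\rho_1(a) = \rho_2(a)W$ for $a \in \cA$.}

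\bigskip
\noindent
{\bf {\em Proof.}} Let $v_m$ be a second such sequence. The unitaries
\[
W_m = \rho_2(u_m^*)\rho_1(u_m), \qquad V_m = \rho_2(v_m^*)\rho_1(v_m)
\]
are compact perturbations of $I$. Hence
\[
A_m = E(W_m - V_m)^*(W_m - V_m)E = 2E - EV_m^*W_mE - EW_m^*V_mE
\]
is compact, and $0 \le A_m \le 4I$. Let $b \in \cB_j$ and $D = \rho_1(b) - \rho_2(b)$. Since $u_m$ and $v_m$ are central, we have
\begin{equation}
\label{comm}
\begin{aligned}
W_m\rho_1(b) - \rho_2(b)W_m &= \rho_2(u_m^*)D\rho_1(u_m), \\
\rho_1(b)V_m^* - V_m^*\rho_2(b) &= \rho_1(v_m^*)D\rho_2(v_m),
\end{aligned}
\end{equation}
and therefore
\[
[EV_m^*W_mE,\rho_1(b)] = EV_m^*\rho_2(u_m^*)D\rho_1(u_m)E - E\rho_1(v_m^*)D\rho_2(v_m)W_mE.
\]
As $\wlim \rho_1(u_m)E = \wlim E\rho_1(v_m^*) = 0$, both terms on the right are weakly null in $\cG_{\varphi(j)}^{(0)}$ by Lemma~2.1. The same holds with $u_m$ and $v_m$ interchanged, so $[A_m,\rho_1(b)]$ is weakly null in $\cG_{\varphi(j)}^{(0)}$.

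By Proposition~2.1, $A_m$ tends strongly to zero on the range of every $E(\rho_1,\beta)$, and hence on their closed span, which contains $E\cH$. Thus
\[
\slim_{m \to \infty} (W_m - V_m)E = 0.
\]
Applied to two arbitrary subsequences of $(u_m)$, this shows that $W_mE\xi$ is Cauchy for each $\xi$. Applied to $(u_m)$ and $(v_m)$, it shows that the two limits agree. Since $\|W_mE\xi\| = \|E\xi\|$, we have $W^*W = E$. Finally $\slim D\rho_1(u_m)E = 0$ because $D$ is compact. So \eqref{comm} gives $W\rho_1(b) = \rho_2(b)W$ for $b$ in each $\cB_j$, and hence for all $b \in \cA$.\qed

\bigskip
We can now prove the main result. It contains Theorem~2.1 and Corollary~2.1 of \cite{6}, since the weak limit considered there must equal the strong limit below.

\bigskip
\noindent
{\bf 2.1. Theorem.} {\em Assume \eqref{hyp} and let $u_m \in Z(\cA)$ be unitaries with $\wlim \rho_1(u_m) = \wlim \rho_2(u_m) = 0$. Then
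\[
W = \slim_{m \to \infty} \rho_2(u_m^*)\rho_1(u_m)E_{\varphi}(\rho_1)
\]
exists, does not depend on the choice of $(u_m)$, and intertwines $\rho_1$ and $\rho_2$. It satisfies $W^*W = E_{\varphi}(\rho_1)$, $WW^* = E_{\varphi}(\rho_2)$ and
\[
W^* = \slim_{m \to \infty} \rho_1(u_m^*)\rho_2(u_m)E_{\varphi}(\rho_2).
\]
In particular $\Ker W = \cH_{\varphi}^0(\rho_1)$, $\Ker W^* = \cH_{\varphi}^0(\rho_2)$, and $W$ implements a unitary equivalence of $\rho_1 \mid \cH_{\varphi}(\rho_1)$ with $\rho_2 \mid \cH_{\varphi}(\rho_2)$.}

\bigskip
\noindent
{\bf {\em Proof.}} Put $E_i = E_{\varphi}(\rho_i)$ and let $W_m$ be as above. Proposition~2.2, used in both directions, provides the intertwiners $W = \slim W_mE_1$ and $W' = \slim W_m^*E_2$, their independence of $(u_m)$, and the equality $W^*W = E_1$.

We check that $W = E_2W$. Fix a tuple $\beta$, let $P \in \cP_{\varphi_{\beta}}(\rho_2(\beta))$ and take $R_k$ as in \eqref{sing}. Since
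\[
[W^*R_kW,\rho_1(\beta)] = W^*[R_k,\rho_2(\beta)]W,
\]
Proposition~2.1 applies to $W^*R_kW$. It gives $W^*PWE(\rho_1,\beta) = 0$, that is $PWE(\rho_1,\beta) = 0$. As $P$ is arbitrary, $W$ maps the range of $E(\rho_1,\beta)$ into that of $E(\rho_2,\beta)$. Hence $W = E_2W$, and by symmetry $W' = E_1W'$.

Now $\|W_m^*E_2W\xi - E_1\xi\| = \|W\xi - W_mE_1\xi\| \to 0$ for every $\xi$, so $W'W = E_1$. By symmetry $WW' = E_2$. Therefore
\[
W^* = W^*E_2 = W^*WW' = E_1W' = W',
\]
which gives the remaining assertions.\qed

\section{Invariance of Lebesgue absolutely continuous parts}
\label{sec3}

In this section $p_j > 1$, $1 \le j \le n$, are real numbers with $p_1^{-1} + \dots + p_n^{-1} = 1$, and $\varphi(j) = \Phi_{p_j}^-$. The ideal $\cC_p^- = \cG_{\Phi_p^-}^{(0)}$ has norm $|X|_p^- = \sum_k k^{-1+1/p}s_k(X)$, where $s_1(X) \ge s_2(X) \ge \dots$ are the singular values, and it differs from $\cC_1$ when $p > 1$. For an $n$-tuple $\tau$ of commuting bounded hermitian operators, $E_{ac}(\tau)$ is the projection onto the vectors whose spectral measure is absolutely continuous with respect to Lebesgue measure on $\bbR^n$. We write $t \cdot \tau = \sum_j t_j\tau(j)$ for $t \in \bbR^n$.

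The equality $E_{ac}(\tau) = E_{\varphi}(\tau)$ is proved in sections~7--10 of \cite{5}, with the help of singular integrals of mixed homogeneity. We need only one inequality. The direct proof below is modelled on the classical bound for a function whose gradient lies in the Lorentz space $L^{n,1}$ (see \cite{3}).

\bigskip
\noindent
{\bf 3.1. Lemma.} {\em We have $E_{ac}(\tau) \le E_{\varphi}(\tau)$.}

\bigskip
\noindent
{\bf {\em Proof.}} Let $\xi$ be a vector with $\|\xi\| \le 1$ whose spectral measure has a density bounded by $(2\pi)^{-n}$. Multiples of such vectors are dense in $E_{ac}(\tau)\cH$, so it suffices to show that $P\xi = 0$ for $P \in \cP_{\varphi}(\tau)$. Put $\xi_t = e^{it \cdot \tau}\xi$. By the Riemann--Lebesgue lemma $\xi_t \to 0$ weakly as $|t| \to \infty$, and by Plancherel's theorem $\int |\langle \xi_t,\eta\rangle|^2dt \le \|\eta\|^2$ for all $\eta$.

Let $X = \sum_k s_k(X)\langle \cdot,e_k\rangle f_k$ be the Schmidt expansion of a finite rank operator and let $Q \subset \bbR^n$ have measure $r$. The numbers $c_k = \int_Q |\langle \xi_t,e_k\rangle\langle f_k,\xi_t\rangle|\,dt$ satisfy $c_k \le 1$ by the preceding bound, and $\sum_k c_k \le r$ by Bessel's inequality. Since $s_k(X)$ decreases,
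\begin{equation}
\label{box}
\int_Q |\langle X\xi_t,\xi_t\rangle|\,dt \le \sum_k c_ks_k(X) \le \int_0^r s_{\lceil y\rceil}(X)\,dy.
\end{equation}

Given $R \in \cR_1^+$, put $F(t) = \langle R\xi_t,\xi_t\rangle$ and $X_j = [R,\tau(j)]$. Then $F$ vanishes at infinity and $\partial_jF(t) = i\langle X_j\xi_t,\xi_t\rangle$. The box $Q_r = \prod_j [0,r^{1/p_j}]$ has measure $r$, and the mean of $F$ over it is
\[
M(r) = \int_{[0,1]^n} F(r^{1/p_1}x_1,\dots,r^{1/p_n}x_n)\,dx.
\]
We have $M(0) = \langle R\xi,\xi\rangle$, $M(r) \to 0$ as $r \to \infty$, and
\[
|M'(r)| \le \sum_j p_j^{-1}r^{-2+1/p_j}\int_{Q_r} |\partial_jF(t)|\,dt.
\]
Inserting \eqref{box}, integrating over $r > 0$ and changing the order of integration, we get
\[
\langle R\xi,\xi\rangle \le \sum_j \frac{1}{p_j-1}\int_0^{\infty} y^{-1+1/p_j}s_{\lceil y\rceil}(X_j)\,dy \le \sum_j \frac{p_j}{p_j-1}\,|[R,\tau(j)]|_{p_j}^-,
\]
where the last step uses $k^{1/p} - (k-1)^{1/p} \le k^{-1+1/p}$. Taking $R = R_k$ as in \eqref{sing} and letting $k \to \infty$ gives $P\xi = 0$.\qed

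\bigskip
Proposition~2.2 requires weak convergence only on the range of $E$. We can therefore apply it to the given $n$-tuples directly, without first absorbing their singular parts as is done in \cite{6}.

\bigskip
\noindent
{\bf 3.1. Theorem.} {\em Suppose the commuting hermitian $n$-tuples $\tau,\tau'$ satisfy $\tau(j) - \tau'(j) \in \cC_{p_j}^-$ for $1 \le j \le n$. Then
\[
W = \slim_{|t| \to \infty} e^{-it \cdot \tau'}e^{it \cdot \tau}E_{ac}(\tau)
\]
exists and implements a unitary equivalence between the Lebesgue absolutely continuous parts of $\tau$ and $\tau'$.}

\bigskip
\noindent
{\bf {\em Proof.}} Let $\cA$ be the algebra of continuous functions on a closed cube containing both joint spectra, let $\cB_j$ consist of the polynomials in $x_j$, and put $\rho_1(f) = f(\tau)$, $\rho_2(f) = f(\tau')$. Then \eqref{hyp} holds, and Lemma~3.1 gives $E_{ac}(\tau) \le E_{\varphi}(\tau) \le E_{\varphi}(\rho_1)$. If $|t^{(m)}| \to \infty$ and $u_m(x) = \exp(it^{(m)} \cdot x)$, then $\wlim \rho_1(u_m)E_{ac}(\tau) = 0$ by the Riemann--Lebesgue lemma. By Proposition~2.2 the limit $W$ exists, intertwines $\rho_1$ and $\rho_2$, and is isometric on $E_{ac}(\tau)\cH$.

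In particular $W$ preserves the spectral measures of the vectors in this subspace, so $W = E_{ac}(\tau')W$. The same holds with $\tau$ and $\tau'$ interchanged. The last paragraph of the proof of Theorem~2.1, with $E_1 = E_{ac}(\tau)$ and $E_2 = E_{ac}(\tau')$, now gives $WW^* = E_{ac}(\tau')$.\qed

\end{document}
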